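\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thD}{Theorem D}
\newtheorem*{thE}{Theorem E}
\newtheorem*{thF}{Theorem F}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cn}{{\mathbb C^n}}
\newcommand{\A}{\mathcal A^2}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\db}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\mo}{\operatorname{MO}}
\newcommand{\bmo}{\operatorname{BMO}}
\newcommand{\bmoa}{\operatorname{BMOA}}

\begin{document}

\title[Hankel operators for convex or multiradial weights]
{Hankel operators on Fock spaces \\ with convex or multiradial weights}
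\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seip and Youssfi proved, for radial weights obeying certain growth and
smoothness conditions, that a Hankel operator with anti-holomorphic
symbol $\bar f$ is bounded on the Fock space exactly when $f$ is in
$\bmoa$, and exactly when $f$ is a Bloch function for the Bergman
metric. We prove this for every convex weight on $\cn$ and for every
plurisubharmonic weight that is radial in each variable. No smoothness
is assumed, and the constants depend only on $n$. The proof rests on an
$L^2$ estimate for $\db$ in the Bergman metric. The theorem does not
extend to all plurisubharmonic weights: we construct a smooth
subharmonic weight on $\C$ for which the three conditions are pairwise
different. Nor does it extend to all radial weights. Compactness is
also characterized, and for convex weights we treat general symbols and
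Schatten classes.
\end{abstract}

\maketitle

\section{Introduction}

This paper examines which weighted Fock spaces have the property that
the Bergman metric decides whether a Hankel operator with
anti-holomorphic symbol is bounded. We will see that convexity of the
weight is enough, whether in the ordinary or in logarithmic coordinates,
and that plurisubharmonicity is not.

We work in the following framework. A \emph{weight} is an upper
semicontinuous function $\varphi:\cn\to[-\infty,\infty)$ such that all
polynomials are square integrable with respect to
\[ d\mu:=e^{-\varphi}\,dV, \]
where $dV$ is Lebesgue measure. It is \emph{multiradial} if it depends
only on $|z_1|,\dots,|z_n|$. The Fock space $\A=\A(\varphi)$ consists of
the entire functions in $L^2(\mu)$. We write $P$ for the orthogonal
projection onto $\A$ and $K(z,w)$ for the reproducing kernel, and we set
\[ K_z:=K(\cdot,z),\qquad K(z):=K(z,z),\qquad k_z:=K_z/\sqrt{K(z)}. \]
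Let $\cT$ be the class of measurable $f$ such that $fK_z\in L^2(\mu)$
for every $z$. For $f$ in $\cT$ and $g$ in $\A$, the Hankel operator is
given by
\[ H_fg(z):=\int_{\cn}K(z,w)g(w)[f(z)-f(w)]\,d\mu(w). \]
Thus $H_fg=(I-P)(fg)$ when $fg\in L^2(\mu)$. By Fatou's lemma, a bound
$\|H_fg\|\le C\|g\|$ on a dense subspace, such as the span of the
kernels, extends to all of $\A$.

The Berezin transform of $f\in\cT$ is $\tilde f(z):=\langle
fk_z,k_z\rangle$, and its mean oscillation is
\[ \mo f(z):=\|(f-\tilde f(z))k_z\|,\qquad
\|f\|_{\bmo}:=\sup_z\mo f(z). \]
The entire functions in $\cT$ with $\|f\|_{\bmo}<\infty$ form the space
$\bmoa$. The Bergman metric is defined by
\[ \beta^2(z,\xi):=\sum_{j,k=1}^n
\frac{\partial^2\log K(z)}{\partial z_j\partial\bar z_k}\,\xi_j\bar\xi_k. \]
For a $(1,0)$-form $\alpha$ we put
$|\alpha|_\beta=|\bar\alpha|_\beta:=\sup_{\xi\ne0}|\alpha(\xi)|/\beta(z,\xi)$.
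The Bloch space $\cB$ consists of the entire functions with
$\|f\|_{\cB}:=\sup_z|\partial f(z)|_\beta<\infty$.

Seip and Youssfi \cite[Theorem A]{SY} considered
$\varphi(z)=\Psi(|z|^2)$, where $\Psi$ is of class $C^3$ and, with
$\Phi(x):=x\Psi'(x)$ and some $\eta<1/2$,
\begin{equation}\label{SY}
\Psi'>0,\quad \Psi''\ge0,\quad \Psi'''\ge0,\quad
\Phi''(x)=O\big(x^{-1/2}[\Phi'(x)]^{1+\eta}\big).
\end{equation}
For these weights they proved the equivalence of (i), (ii) and (iii)
below, and they suggested that there should be a version for non-radial
weights. Our main result is the following.

\begin{thA}
Let $\varphi$ be a weight on $\cn$ which is either convex, or
multiradial and plurisubharmonic. For an entire function $f$, the
following are equivalent:
\begin{itemize}
\item[(i)] $f\in\cT$ and $H_{\bar f}:\A\to L^2(\mu)$ is bounded;
\item[(ii)] $f\in\bmoa$;
\item[(iii)] $f\in\cB$.
\end{itemize}
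Moreover,
\[ \|f\|_{\cB}\le\|f\|_{\bmo}\le\|H_{\bar f}\|\le C_n\|f\|_{\cB}, \]
where $C_n$ depends only on $n$. For convex weights one may take
$C_n=26n$.
\end{thA}

Each of the two classes contains all the weights of \cite{SY}. In the
radial case, the four conditions in \eqref{SY} are replaced by the
requirement that $\Phi$ be nondecreasing. (It must also be unbounded,
but this only says that $\mu$ has finite moments.) A convex weight need
have no symmetry, and it may have corners and flat pieces. For such
weights, Lemma~\ref{local} expresses $\beta$, and hence condition (iii),
directly in terms of $\varphi$.

The substance of Theorem A is the implication (iii) $\Rightarrow$ (i).
It comes from a version of H\"ormander's estimate in which the Bergman
metric replaces the Levi form of $\varphi$. Note that the Levi form may
vanish on large open sets.

\begin{thB}
Let $\varphi$ be as in Theorem A. There is a function $W\ge1$ such that
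\begin{equation}\label{carleson}
\int_{\cn}|g|^2W\,d\mu\le C_n\|g\|^2,\qquad g\in\A,
\end{equation}
and such that every locally Lipschitz function $v$ in $L^2(\mu)$
satisfies
\begin{equation}\label{dbar}
\|v-Pv\|^2\le(52n)^2\int_{\cn}|\db v|_\beta^2\,W\,d\mu.
\end{equation}
If $\varphi$ is convex, one may take $W=1$ and replace $52n$ by $26n$.
\end{thB}

By \eqref{extremal} below, adding a bounded function to $\varphi$
changes $\beta$ by a bounded factor. Hence Theorem B, and with it
Theorem A, persists under such perturbations, with other constants.
Adding a pluriharmonic function gives a unitarily equivalent problem.

It is natural to expect Theorem A to hold for every plurisubharmonic
weight, or for every radial one. Both statements are false.

\begin{thC}
{\rm(a)} There is a $C^\infty$ weight on $\C$ with $\Delta\varphi\ge4$
for which the polynomials are dense in $\A$ and the following holds. A
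polynomial satisfies {\rm(i)} if and only if its degree is at most $1$,
it satisfies {\rm(ii)} if and only if its degree is at most $2$, and it
always satisfies {\rm(iii)}.

{\rm(b)} There is a $C^\infty$ radial weight on $\C$, nondecreasing in
$|z|$, for which $\cB\ne\bmoa$.
\end{thC}

Part (a) shows in particular that boundedness of $H_{\bar f}$ cannot in
general be tested on reproducing kernels. We do not know whether (ii)
implies (i) for every radial weight, and we do not claim that the
dependence of our constants on $n$ is optimal.

The proof of Theorem A occupies Sections 2--5 and uses no off-diagonal
decay of the kernel. For convex weights, a dilation argument shows that
$\log K-\varphi$ is Lipschitz in the Bergman metric, and a twisted $L^2$
estimate then gives Theorem B. A multiradial plurisubharmonic weight
becomes convex on the universal cover of $(\C\setminus\{0\})^n$, but
dilations do not preserve periodicity. We therefore apply them to a
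majorant of the kernel, obtained by shifting the lattice of exponents.
The function $W$ is a small power of the ratio between this majorant and
the kernel. Theorem C is proved in Sections 6 and 7. Compactness is
treated in Section 8. The last two sections deal with general symbols
and Schatten classes, for convex weights only.

We end with some comments on earlier work. The results of \cite{SY} were
extended to general symbols by Wang, Cao and Zhu \cite{WCZ} and by Zeng,
Wang and Hu \cite{ZWH}, still under \eqref{SY}. Constantin and
Ortega-Cerd\`a \cite{CO} treated weights on $\C$ with doubling
Laplacian, a class which neither contains nor is contained in ours. Hu
and Virtanen \cite{HV} assumed that the real Hessian of $\varphi$ is
comparable to the identity. Recently Liu, Wang and Zeng \cite{LWZ}
allowed it to be comparable to a slowly varying multiple of the
identity, under a doubling condition and up to bounded and pluriharmonic
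terms. These last two papers also cover $L^p$ spaces, which we do not
consider. Closest in method is Zimmer's work on unweighted Bergman
spaces \cite{Z1,Z2}, which shows, among other things, that $\log K$ is
Lipschitz in the Bergman metric of a convex domain. Lemma~\ref{local} is
a weighted analogue of estimates of Nikolov and Pflug \cite{NP}. We also
mention Xiong's theorem \cite{X}, not needed here, that $\log K$ is
convex when $\varphi$ is.

As for notation, $X\lesssim Y$ stands for $X\le CY$, and $X\simeq Y$ for
$X\lesssim Y\lesssim X$. Outside Sections 6 and 7, these implied
constants depend only on $n$ (and on $p$ in Section 10).

\section{The implications {\rm(i)} $\Rightarrow$ {\rm(ii)}
$\Rightarrow$ {\rm(iii)} for an arbitrary weight}

The arguments of this section are standard; compare \cite{BBCZ,SY}. Let
$f\in\cT$ be entire. Then $\tilde f=f$ and $P(\bar
fK_z)=\overline{f(z)}K_z$, so that
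\begin{equation}\label{mo}
\mo f(z)=\|(f-f(z))k_z\|=\|H_{\bar f}k_z\|.
\end{equation}
Hence $\|f\|_{\bmo}\le\|H_{\bar f}\|$. For later use we note that the
Cauchy--Schwarz inequality gives
\begin{equation}\label{pointwise}
|H_{\bar f}g(z)|\le\|g\|\,\sqrt{K(z)}\,\mo f(z).
\end{equation}

Next recall Bergman's extremal formula
\begin{equation}\label{extremal}
\beta(z,\xi)\sqrt{K(z)}=\sup\{|\partial h(z)\xi|:\ h\in\A,\ h(z)=0,\
\|h\|\le1\}.
\end{equation}
Testing it with $h=(f-f(z))k_z$, we obtain
\begin{equation}\label{blochmo}
|\partial f(z)|_\beta\le\mo f(z),
\end{equation}
and therefore $\|f\|_{\cB}\le\|f\|_{\bmo}$.

\section{Estimates for the Bergman kernel and a majorant}

Let $\phi:\cn\to\R$ be a convex function with $\A(\phi)\ne\{0\}$; for
the moment we do not ask that it be a weight. Given $z$, choose a real
linear function $\ell$ such that
\[ \phi_z(w):=\phi(z+w)-\phi(z)-\ell(w)\ge0,\qquad w\in\cn. \]
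If $\phi$ is differentiable at $z$, then $\ell=d\phi(z)$. Write
$\phi(z)+\ell=2\re a$ with $a$ complex affine. The map $g\mapsto
g(z+\cdot)e^{-a}$ is unitary from $\A(\phi)$ onto $\A(\phi_z)$, and
passing from $\phi$ to $\phi_z$ merely translates $\beta$ and
\[ \rho:=\log K-\phi. \]
We call this step \emph{normalizing at $z$}.

\begin{lemma}\label{dilation}
The function $K$ is positive everywhere, and the following hold.
\begin{itemize}
\item[(a)] If $\phi$ is differentiable at $z$, then
$d\rho(z)y\le2n+\phi_z(y)$ for all $y\in\cn$.
\item[(b)] If $\lambda$ is complex linear and $\re\lambda\le3n+\phi_z$,
then $|\lambda(\xi)|\le25n\,\beta(z,\xi)$ for all $\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
We normalize, so that $z=0$ and $\phi\ge\phi(0)=0$. For $0<s<1$,
$y\in\cn$ and $g\in\A(\phi)$, convexity and a change of variables give
\begin{equation}\label{dil}
\int_{\cn}|g((1-s)w+sy)|^2e^{-(1-s)\phi(w)}\,dV(w)
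\le(1-s)^{-2n}e^{s\phi(y)}\|g\|^2.
\end{equation}
Since $\phi\ge0$, the left side dominates the squared norm of $w\mapsto
g((1-s)w+sy)$. Evaluating this function at $0$, we get
\[ K(sy)\le(1-s)^{-2n}e^{s\phi(y)}K(0). \]
Thus $K(0)>0$. Taking logarithms and differentiating at $s=0$ yields
(a).

For (b), let $s=1/(2n)$ and $h(w)=k_0((1-s)w)(e^{s\lambda(w)/2}-1)$. We
have $|e^{s\lambda/2}-1|\le(e^{3/4}+1)e^{s\phi/2}$ and $(1-s)^{-n}\le2$.
So \eqref{dil} with $y=0$ gives $\|h\|\le2(e^{3/4}+1)<25/4$. Since
$h(0)=0$ and $\partial h(0)=\sqrt{K(0)}\,\lambda/(4n)$, the claim
follows from \eqref{extremal}.
\end{proof}

For a real function $\sigma$ we have $d\sigma=\re(2\partial\sigma)$.
Part (b) therefore shows that
\begin{equation}\label{grad}
d\sigma(z)\le3n+\phi_z\quad\Longrightarrow\quad
|\partial\sigma(z)\xi|\le13n\,\beta(z,\xi)\ \text{ for all }\xi.
\end{equation}
By (a), this applies almost everywhere to the locally Lipschitz function
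$\rho$.

The next lemma makes the Bloch condition explicit. It is otherwise used
only in Sections 9 and 10. For a convex weight $\varphi$, let $N_z$ be
the Minkowski functional of the balanced convex set
\[ D_z:=\{\xi\in\cn:\ \varphi_z(\zeta\xi)<1\text{ for all }\zeta\in\C
\text{ with }|\zeta|\le1\}, \]
and put $B_z(t):=\{w:\beta(z,w-z)<t\}$. We write $|D|$ for the volume of
a set $D$.

\begin{lemma}\label{local}
If $\varphi$ is a convex weight, then
\[ \beta(z,\xi)\simeq N_z(\xi),\qquad K(z)e^{-\varphi(z)}\simeq1/|D_z|. \]
There is also $r=r(n)>0$ such that, after normalizing at $z$ and making
a complex linear change of coordinates, we have for $w,w'\in B_0(r)$
\begin{equation}\label{chart}
0\le\varphi(w)\le1,\quad |K(w,w')|\simeq1,\quad
\beta(0,\xi)\simeq|\xi|,\quad
\tfrac12\le\frac{\beta(w,\xi)}{\beta(0,\xi)}\le2.
\end{equation}
\end{lemma}

\begin{proof}
Normalize at $z$. Let $\Lambda$ be the compact set of complex linear
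forms $\lambda$ with $\re\lambda\le1$ on $\{\varphi<1\}$. This convex
open set has finite volume, so it is bounded and $\Lambda$ spans the
dual space. We have $N_0(\xi)=\max_\Lambda|\lambda(\xi)|$, and convexity
gives $\re\lambda\le\max(1,\varphi)$ for $\lambda\in\Lambda$. Hence
$N_0(\xi)\le25n\,\beta(0,\xi)$ by Lemma~\ref{dilation}.

Take as coordinates $n$ elements of $\Lambda$ whose determinant has
maximal modulus. By Cramer's rule, $\max|\xi_j|\le
N_0(\xi)\le\sum|\xi_j|$, so $|D_0|\simeq1$. The entire function
\[ g(w)=\prod_{j=1}^n\Big(\frac{e^{w_j/(4n)}-1}{w_j}\Big)^2 \]
satisfies $|g|^2e^{-\varphi}\lesssim\prod(1+|w_j|)^{-4}$, because $\re
w_j\le1+\varphi$. Thus $K(0)\gtrsim1$. Since $0\le\varphi<1$ on $D_0$,
the sub-mean value property gives $|K(w,w')|\lesssim1$ for
$w,w'\in\frac12D_0$. By Cauchy's estimates, the derivatives of $K(w,w')$
of order at most three are bounded for $w,w'\in\frac14D_0$. Together
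with the lower bounds for $K(0)$ and $\beta(0,\xi)$, this gives all the
assertions.
\end{proof}

Now let $\varphi$ be a multiradial plurisubharmonic weight. Then
\[ U(t):=\varphi(e^{t_1/2},\dots,e^{t_n/2}) \]
is a finite convex function on $\R^n$, nondecreasing in each variable.
For $\gamma,a\in\R^n$ set
\[ Z(\gamma):=\int_{\R^n}e^{\gamma\cdot t-U(t)}dt,\qquad
F_a(t):=\sum_{\gamma\in a+\Z^n}\frac{e^{\gamma\cdot t}}{Z(\gamma)},\qquad
F:=F_0,\qquad G:=\sup_aF_a, \]
with $1/\infty=0$. We have $\|z^\alpha\|^2=\pi^nZ(\alpha+(1,\dots,1))$,
and $Z(\gamma)=\infty$ if some $\gamma_j\le0$. Consequently
\begin{equation}\label{FK}
F(t)=\pi^n|z_1\cdots z_n|^2K(z),\qquad t_j=\log|z_j|^2.
\end{equation}
The function $G$ is the majorant mentioned in the introduction. The
following lemma shows that it exceeds $F$ only moderately on average.

\begin{lemma}\label{average}
The function $G$ is finite, and for all $\gamma\in\Z^n$ with
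$Z(\gamma)<\infty$,
\[ \int_{\R^n}e^{\gamma\cdot t-U(t)}
\Big(\frac{G(t)}{F(t)}\Big)^{1/(4n)}dt\lesssim Z(\gamma). \]
\end{lemma}

\begin{proof}
Subtracting $\gamma\cdot t$ and a constant from $U$ does not change
$G/F$. We may thus assume that $\gamma=0$ and $\min U=0$, the convex
sets $S_k:=\{U<k\}$ being bounded because $e^{-U}$ is integrable. By
John's theorem, after an affine change of the variable $t$ we have
\[ \{|t|<1\}\subset S_1\subset\{|t|<n\}. \]
This change replaces $\Z^n$ by another lattice $\Gamma$ and multiplies
both sides of the inequality by the same factor. By convexity,
$S_k\subset\{|t|<2nk\}$ for real $k\ge1$, so $U(t)\ge|t|/(2n)-1$. It
follows that $Z(0)\simeq1$ and that $Z(\eta)\lesssim1$ for
$|\eta|\le1/(4n)$.

Let $N\ge1$ be the number of $\eta\in\Gamma$ with $|\eta|\le1/(4n)$.
Pairing $\eta$ with $-\eta$, we see that
\[ F(t)\gtrsim N\qquad\text{for all }t. \]
On the other hand, a set of diameter at most $1/(4n)$ contains at most
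$N$ points of any coset $a+\Gamma$. Hence
\[ \sum_{\eta\in a+\Gamma}e^{-\delta|\eta|/2}\lesssim N\delta^{-n},
\qquad0<\delta\le1. \]
Let $p_k$ be the Minkowski functional of $S_k$, let $t\in S_k$, and put
$\delta=1-p_k(t)$. The ball of radius $\delta$ about $t$ lies in $S_k$.
Integrating over this ball gives $Z(\eta)\gtrsim
e^{-k}\delta^ne^{\eta\cdot t+\delta|\eta|/2}$ for all $\eta$. Therefore
\[ G(t)\lesssim Ne^k(1-p_k(t))^{-2n},\qquad t\in S_k. \]
The factor $N$ cancels in $G/F$. Splitting $\R^n$ into the sets
$S_k\setminus S_{k-1}$, we bound the integral by a constant times
\[ \sum_{k=1}^\infty e^{-3k/4}\int_{S_k}(1-p_k)^{-1/2}dt
\lesssim\sum_{k=1}^\infty e^{-3k/4}|S_k|\lesssim1.\qedhere \]
\end{proof}

Being a finite supremum of convex functions, $\log G$ is convex. Its
advantage over $\log F$ is that it satisfies the analogue of
Lemma~\ref{dilation}(a). We define $U_t$ in the same way as $\phi_z$.

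\begin{lemma}\label{majorant}
Let $\sigma:=\log G-U$. If $U$ and $\log G$ are differentiable at $t$,
then $d\sigma(t)y\le3n+U_t(y)$ for all $y\in\R^n$.
\end{lemma}

\begin{proof}
Since $G$ is a supremum over all cosets, $\sigma$ is unchanged when an
arbitrary affine function is subtracted from $U$. After a translation we
may therefore assume that $t=0$ and $U\ge U(0)=0$. Using
$U((x+y)/2)\le U(x)+U(y)/2$, we find that
\[ Z(\gamma)=2^{-n}\int_{\R^n}e^{\gamma\cdot(x+y)/2-U((x+y)/2)}dx
\ge2^{-n}e^{\gamma\cdot y/2-U(y)/2}Z(\gamma/2). \]
The set $\frac12(a+\Z^n)$ is a union of $2^n$ cosets of $\Z^n$, and so
$G(y/2)\le4^ne^{U(y)/2}G(0)$. By the convexity of $\log G$,
\[ d\sigma(0)y\le2\big(\log G(y/2)-\log G(0)\big)\le2n\log4+U(y).\qedhere \]
\end{proof}

\section{Proof of Theorem B: Solving $\db$ in the Bergman metric}

Let $\Omega\subset\cn$ be pseudoconvex and let $\psi=\psi_1+\psi_2$,
where $\psi_1$ is smooth and strictly plurisubharmonic with Levi form
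$\Theta^2(z,\xi)$, and $\psi_2$ is continuous and plurisubharmonic.
H\"ormander's theorem, in the form given by Demailly \cite{D}, says that
for every $\db$-closed $(0,1)$-form $\alpha$ there is a solution of $\db
u=\alpha$ with
\begin{equation}\label{hormander}
\int_\Omega|u|^2e^{-\psi}dV\le\int_\Omega|\alpha|_\Theta^2e^{-\psi}dV,
\end{equation}
provided the right side is finite. We need a known variant, which goes
back to Donnelly and Fefferman \cite{DF}. The argument below is that of
Berndtsson and Charpentier \cite{BC}.

\begin{lemma}\label{twist}
Let $\tau$ be real and locally Lipschitz on $\Omega$, with
$|\partial\tau|_\Theta\le1$ almost everywhere. Then $\db u=\alpha$ has a
solution with
\[ \int_\Omega|u|^2e^{\tau-\psi}dV\le
4\int_\Omega|\alpha|_\Theta^2e^{\tau-\psi}dV, \]
provided $\db\alpha=0$ and the right side is finite.
\end{lemma}

\begin{proof}
On a relatively compact pseudoconvex subdomain, let $u$ be the solution
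of minimal norm in $L^2(e^{\tau/2-\psi})$. Then $ue^{\tau/2}$ is
orthogonal to the holomorphic functions in $L^2(e^{-\psi})$, so
\eqref{hormander} gives
\[ \int|u|^2e^{\tau-\psi}dV\le
\int\big|\alpha+\tfrac12u\,\db\tau\big|_\Theta^2e^{\tau-\psi}dV. \]
The triangle inequality yields the estimate on the subdomain. We then
exhaust $\Omega$ and take a weak limit.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose first that $\varphi$ is convex. Let $\Omega=\cn$,
$\eps=(13n)^{-2}$, and
\[ \psi_1=\eps\log K,\qquad\psi_2=(1-\eps)\varphi,\qquad\tau=\eps\rho. \]
Then $\Theta^2=\eps\beta^2$ and $\tau-\psi=-\varphi$, while
$|\partial\tau|_\Theta\le1$ by \eqref{grad}. Lemma~\ref{twist} gives $u$
with $\db u=\db v$ and $\|u\|^2\le(26n)^2\int|\db v|_\beta^2\,d\mu$.
Since $v-u\in\A$, we have $\|v-Pv\|\le\|u\|$.

Now let $\varphi$ be multiradial and plurisubharmonic. We work on
$\Omega=(\C\setminus\{0\})^n$, with $z_j=e^{w_j}$ and $t=2\re w$. Put
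\[ \eps=(26n)^{-2},\qquad W=(G/F)^\eps. \]
Then $1\le W\le(G/F)^{1/(4n)}$. Lemma~\ref{average} gives
\eqref{carleson} for monomials, and orthogonality gives it for all $g$.

The function $\phi(w):=U(2\re w)$ is convex on $\cn$. The space
$\A(\phi)$ contains $\int_{[1,2]^n}e^{\gamma\cdot w}d\gamma$, by
Plancherel's theorem and the boundedness of the convex function $Z$ on
$[1,2]^n$. Let $\widehat K$, $\widehat\beta$ and
$\widehat\rho=\log\widehat K-\phi$ be the diagonal kernel, the metric
and the function of Lemma~\ref{dilation} for this space. They are
invariant under imaginary translations, and so they descend to $\Omega$.
Since $\phi_w(y)=U_t(2\re y)$, Lemmas~\ref{dilation} and~\ref{majorant}
show that \eqref{grad}, for $\phi$, applies to both $\widehat\rho$ and
$\sigma$. Thus, almost everywhere,
\[ |\partial(\sigma+\widehat\rho)\,\xi|\le26n\,\widehat\beta(\cdot,\xi). \]
We now choose
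\[ \psi_1=\eps(\log F+\log\widehat K),\qquad\psi_2=(1-2\eps)\varphi,
\qquad\tau=\eps(\sigma+\widehat\rho). \]
By \eqref{FK}, $\Theta^2=\eps(\beta^2+\widehat\beta^2)$. Hence
$|\partial\tau|_\Theta\le1$ and $|\db v|_\Theta^2\le\eps^{-1}|\db
v|_\beta^2$. Moreover, $e^{\tau-\psi}=We^{-\varphi}$. Lemma~\ref{twist}
gives a solution of $\db u=\db v$ on $\Omega$ with
\[ \|u\|^2\le\int|u|^2W\,d\mu\le(52n)^2\int|\db v|_\beta^2\,W\,d\mu. \]
The function $v-u$ is holomorphic on $\Omega$. It is locally square
integrable on $\cn$, because $\varphi$ is locally bounded above. It
therefore extends to an element of $\A$, and \eqref{dbar} follows.
\end{proof}

\section{Hankel operators from Bloch symbols}

We complete the proof of Theorem A by showing that (iii) implies (i).
Assume that $\|f\|_{\cB}\le1$. We first check that $f\in\cT$. Fix $z$,
and for $R>0$ put
\[ \chi:=\min\big((|f-f(z)|-1)_+,R\big). \]
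This function is bounded and $|\db\chi|_\beta\le1$, so
$\|H_\chi\|\lesssim1$ by Theorem B. It vanishes in a neighborhood of $z$
that does not depend on $R$. In that neighborhood $P(\chi g)=-H_\chi g$
for $g\in\A$, and the sub-mean value property gives
\[ |\langle g,\chi K_z\rangle|=|P(\chi g)(z)|\le C_z\|g\|. \]
Hence $\|\chi K_z\|\le\|P(\chi K_z)\|+\|H_\chi K_z\|$ is bounded
independently of $R$, and so $fK_z\in L^2(\mu)$.

We may now apply \eqref{dbar} to $v=\bar fg$, with $g$ in the span of
the kernels:
\begin{equation}\label{main}
\|H_{\bar f}g\|^2\lesssim\int_{\cn}|\partial f|_\beta^2\,|g|^2\,W\,d\mu.
\end{equation}
By \eqref{carleson}, $\|H_{\bar f}\|\lesssim1$, with the bound $26n$ in
the convex case. By continuity, \eqref{main} then holds for all
$g\in\A$. This proves Theorem A.

Condition (i) is phrased slightly differently in \cite{SY}. There one
asks that $f\in L^2(\mu)$, and that $fpK_z\in L^1(\mu)$ and $\|H_{\bar
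f}p\|\le C\|p\|$ for polynomials $p$. For multiradial weights the two
versions agree. Indeed, under the latter one, integration over tori
shows that $\bar fp-H_{\bar f}p$ is a holomorphic polynomial. The
sub-mean value property then gives $|\int p\,\overline{fK_z}\,d\mu|\le
C_z\|p\|$, so the Taylor series of $fK_z$ converges in $\A$. Conversely,
under (i), $\|fK_z\|$ is locally bounded by \eqref{mo}. Taking Fourier
coefficients in $z$ on a torus, we get $fp\in L^2(\mu)$ for all
polynomials $p$.

\section{Proof of Theorem C{\rm(a)}: A subharmonic counterexample}

We will add to $|z|^2$ many logarithmic poles, each smoothed out on a
tiny disc. Every pole adds one dimension to the classical Fock space.
The new functions dominate the reproducing kernel, while the old ones
still govern the Hankel operators.

Set $r_j=2\sqrt{\log j}$, $N_j=\lceil j\log j\rceil$, and
\[ E(z):=\prod_{j=2}^\infty\big(1-(z/r_j)^{N_j}\big),\qquad
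h(z):=\frac{e^{-|z|^2/4}}{1+|z|}. \]
The letters $a$ and $b$ will denote zeros of $E$. We have
$r_{j+1}-r_j\simeq r_j/N_j\simeq h(r_j)$, and $h(w)\simeq h(z)$ when
$|w-z|\lesssim1/(1+|z|)$. So we may fix $c\in(0,1)$ such that the discs
$\Delta_a:=\{|z-a|<ch(a)\}$ have pairwise disjoint concentric dilates
$4\Delta_a$. Moreover, if $a(z)$ is a zero nearest to $z$, then
\[ q(z):=\frac{h(z)}{|z-a(z)|}\gtrsim1. \]
If $a\ne a(z)$, then $z\notin2\Delta_a$. Comparing each term with an
integral over $\Delta_a$, we get, for some $c'>0$ and every
nonincreasing function $L\ge0$,
\begin{equation}\label{sum}
\sum_{a\ne a(z)}h(a)^2L(|z-a|)\lesssim\int_{|w|\ge c'h(z)}L(|w|/2)\,dV(w).
\end{equation}
We will use the estimates
\begin{align}
\sum_ah(a)^2\frac{e^{-|z-a|^2/2}}{|z-a|}&\lesssim1+h(z)q(z),\label{sum1}\\
1+\sum_ah(a)^2\frac{e^{-|z-a|^2}}{|z-a|^2}&\simeq(1+|z|+q(z))^2.\label{sum2}
\end{align}
The upper bounds follow from \eqref{sum}. For the lower bound in
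\eqref{sum2}, the term $a=a(z)$ accounts for $q(z)^2$. In addition, when
$|z|$ is large, there are $\simeq|z|^2$ dyadic annuli about $z$ with
radii between $Ch(z)$ and $1/|z|$, and each contributes $\gtrsim1$ if
$C$ is a large constant.

Let $\kappa\in(0,1)$ be a parameter to be fixed later, and put
\[ \eps_a:=ch(a)\exp\Big(-\frac1{\kappa h(a)^2}\Big). \]
Choose a smooth convex function $\vartheta$ on $\R$ which is constant
for $x\le-1$ and equals $x$ for $x\ge0$. On $\Delta_a$ let
$\omega=e^{x-\vartheta(x)}$, where $x=\log(|z-a|^2/\eps_a^2)$, and let
$\omega=1$ elsewhere. Thus $\omega\le1$, we have
$\omega\simeq|z-a|^2/\eps_a^2$ for $|z-a|<\eps_a$, and $\omega=1$
outside these tiny discs. We define
\[ \varphi:=|z|^2+\log|E|^2-\log\omega. \]
Then $\varphi$ extends smoothly to $\C$, and $\varphi-|z|^2$ is
subharmonic.

Division by $E$ is a unitary map from $L^2(\mu)$ onto $L^2(\nu)$, where
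$d\nu=\omega e^{-|z|^2}dV$. It carries $\A$ onto the space $\cH$ of
meromorphic functions in $L^2(\nu)$ with at most simple poles, all at
zeros of $E$. Hankel operators may be computed in $\cH$, and so may
$\mo$ and $\beta$ away from the zeros. We do so without changing
notation.

Let $\cF$ be the classical Fock space, with weight $|z|^2$. Put
$\gamma_\zeta(z)=e^{\bar\zeta z-|\zeta|^2/2}$, so that
$|\gamma_\zeta(z)|^2e^{-|z|^2}=e^{-|z-\zeta|^2}$, and let
\[ e_a(z):=m_a\frac{\gamma_a(z)}{z-a}, \]
where $m_a>0$ is chosen so that $\|e_a\|=1$. Then
$m_a^{-2}\simeq1+\log(1/\eps_a)$, that is, $m_a\simeq\sqrt\kappa\,h(a)$.
If $u$ is meromorphic in $\Delta_a$ with at most a simple pole at $a$
and no other pole, the maximum principle and the sub-mean value property
give
\begin{equation}\label{nearpole}
\sup_{\frac12\Delta_a}\Big|\frac{(z-a)u}{\gamma_a}\Big|^2\lesssim
\int_{\Delta_a\setminus\frac12\Delta_a}|u|^2d\nu.
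\end{equation}
Until $\kappa$ is fixed, all implied constants are independent of it.

\begin{lemma}\label{basis}
The space $\cH$ consists of the functions $u=u_0+\sum c_ae_a$ with
$u_0\in\cF$ and $(c_a)\in\ell^2$. We have
\[ \|u\|^2\simeq\|u_0\|_{\cF}^2+\sum_a|c_a|^2,\qquad
|\langle u,e_a\rangle-c_a|\lesssim m_a\|u\|. \]
\end{lemma}

\begin{proof}
Let $L(x)=e^{-x^2/4}\log(e+1/x)$. For $a\ne b$,
\[ |\langle e_a,e_b\rangle|\le m_am_be^{-|a-b|^2/4}
\int_\C\frac{e^{-|z-(a+b)/2|^2}}{|z-a||z-b|}dV(z)\lesssim m_am_bL(|a-b|). \]
By \eqref{sum}, $\sum_{b\ne a}m_b^2L(|a-b|)^i\lesssim1$ for $i=1,2$.
Schur's test with the sequence $(m_a)$ gives $\|\sum
c_ae_a\|^2\lesssim\sum|c_a|^2$. Clearly $\|u_0\|\le\|u_0\|_{\cF}$.

Conversely, given $u\in\cH$, let $c_am_a$ be the residue of $u/\gamma_a$
at $a$. Parseval's identity on circles about $a$ gives
\[ \int_{\Delta_a}|u|^2d\nu\gtrsim|c_a|^2m_a^2\log\frac{ch(a)}{\eps_a}
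\simeq|c_a|^2. \]
Hence $\sum|c_a|^2\lesssim\|u\|^2$, and $u_0:=u-\sum c_ae_a$ is entire
with $\|u_0\|\lesssim\|u\|$. The means of $|u_0/\gamma_a|^2$ over
circles about $a$ increase with the radius, and $\eps_a<ch(a)/2$. It
follows that $\|u_0\|_{\cF}\lesssim\|u_0\|$.

Finally, $|u_0(z)|\lesssim e^{|z|^2/2}\|u\|$ gives $|\langle
u_0,e_a\rangle|\lesssim m_a\|u\|$, and the Cauchy--Schwarz inequality
gives $\sum_{b\ne a}|c_b\langle e_b,e_a\rangle|\lesssim m_a\|u\|$.
\end{proof}

\begin{lemma}\label{lower}
If $\kappa$ is small enough, then for every nonconstant polynomial $f$
and all sufficiently large $|\zeta|$,
\[ |f'(\zeta)|\lesssim\int_{|z-\zeta|<1}|H_{\bar f}\gamma_\zeta|\,
\omega\,e^{-|z|^2/2}dV. \]
\end{lemma}

\begin{proof}
Write $v:=H_{\bar f}\gamma_\zeta=\overline{(f-f(\zeta))}\gamma_\zeta-u$,
where $u=u_0+\sum c_ae_a$ is the projection of the first term onto
$\cH$. For large $|\zeta|$,
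\[ \|u\|^2\le\|(f-f(\zeta))\gamma_\zeta\|_{\cF}^2
=\pi\sum_{k\ge1}\frac{|f^{(k)}(\zeta)|^2}{k!}\le4|f'(\zeta)|^2. \]
In the sense of distributions,
\[ \frac{\partial}{\partial\bar z}\frac v{\gamma_\zeta}
=\overline{f'}-\pi\sum_ac_am_a\frac{\gamma_a(a)}{\gamma_\zeta(a)}\delta_a,
\qquad\Big|\frac{\gamma_a(a)}{\gamma_\zeta(a)}\Big|=e^{|a-\zeta|^2/2}. \]
We test this against $\chi(z-\zeta)$, where $\chi$ is a fixed smooth
radial function of integral $1$ supported in the unit disc. Since
$\sum_{|a-\zeta|<2}h(a)^2\lesssim1$, Lemma~\ref{basis} yields
\[ |f'(\zeta)|\lesssim\int_{|z-\zeta|<1}|v|e^{-|z|^2/2}dV
+\sqrt\kappa\,|f'(\zeta)|. \]
By \eqref{nearpole}, the disc $|z-a|<\eps_a$ contributes
$\lesssim\eps_a|f'(\zeta)|$ to the integral. As $\eps_a\le\kappa
h(a)^2$, inserting the factor $\omega$ causes an error
$\lesssim\kappa|f'(\zeta)|$. For small $\kappa$, both error terms are
absorbed by the left side.
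\end{proof}

We now fix such a $\kappa$. By Lemma~\ref{basis} and \eqref{sum2}, the
kernel of $\cH$ satisfies
\begin{equation}\label{Ksize}
\sqrt{K(z)}\simeq e^{|z|^2/2}(1+|z|+q(z)).
\end{equation}
We also need a qualitative decay estimate, of the kind proved by Delin
\cite{De}. It is stated for the original space $\A$.

\begin{lemma}\label{decay}
For every $z\in\C$, $\int|K_z(w)|^2e^{|w|/2}d\mu(w)<\infty$.
\end{lemma}

\begin{proof}
Let $\tau(w)=\frac12\min((|w-z|-1)_+,R)$ and $X=\int|K_z|^2e^\tau d\mu$.
We apply Lemma~\ref{twist} with $\psi=\varphi$, $\psi_1=|w|^2$, and
$-\tau$ in place of $\tau$. Since $|\db\tau|\le1/4$, we get $u$ with
$\db u=\db(e^\tau K_z)$ and $\int|u|^2e^{-\tau}d\mu\le X/4$. The
function $e^\tau K_z-u$ is in $\A$, and $u$ is holomorphic for
$|w-z|<1$. The reproducing formula gives
\[ X=\langle u,K_z\rangle+K(z)-u(z)\le X/2+K(z)+C_z\sqrt X. \]
So $X$ stays bounded as $R\to\infty$.
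\end{proof}

\begin{proof}[Proof of Theorem C{\rm(a)}]
We first show that $\varphi$ is a weight and that the polynomials are
dense. Let $M(z)=\prod_j\max(1,|z/r_j|^{N_j})$. Then
$|E|/M=\prod|1-\zeta_j|$, where $\zeta_j=(z/r_j)^{\pm N_j}$ and the sign
is chosen so that $|\zeta_j|\le1$. If $r_i\le|z|<r_{i+1}$, the mean
value theorem applied to $\log\log x$ gives
$-\log|\zeta_j|\gtrsim\min(j,|j-i|)$ for $j\ne i,i+1$. The remaining
factors are at most $2$, and they are bounded below outside the discs
$\frac12\Delta_a$. Thus $|E|\lesssim M$ everywhere, and $|E|\simeq M$
outside these discs. By \eqref{nearpole},
\[ \int_{\frac12\Delta_a}|g/E|^2d\nu\lesssim
h(a)^{-2}\int_{\Delta_a\setminus\frac12\Delta_a}|g/E|^2d\nu \]
for entire $g$, and therefore
\[ \int_\C|g|^2d\mu\lesssim\int_\C|g|^2M^{-2}(1+|z|)^2e^{-|z|^2/2}dV. \]
The right side is finite when $g$ is $z^k$, $Ez^k$ or $Ee_a$. The
measure on the right is radial, so the Taylor series of these functions
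converge in $\A$. By Lemma~\ref{basis}, the functions $Ez^k$ and $Ee_a$
span a dense subspace. Hence the polynomials are dense. By
Lemma~\ref{decay}, they belong to $\cT$.

From now on we work in $\cH$, at points with $E(z)\ne0$. To estimate the
Bergman metric, let $a=a(z)$ and $u=e_a-m_a(z-a)^{-1}\gamma_a$. Then
$u(z)=0$, $\|u\|\lesssim q(z)$, and $|u'(z)|\simeq
e^{|z|^2/2}q(z)^2/h(z)$. Since $q\gtrsim1$, \eqref{extremal} and
\eqref{Ksize} give
\[ \beta(z,1)\gtrsim\frac1{(1+|z|)h(z)}=e^{|z|^2/4}. \]
So every polynomial is in $\cB$.

Let $f$ be a nonconstant polynomial. If $H_{\bar f}$ is bounded, then
$f'$ is bounded by Lemma~\ref{lower}, and $\deg f=1$. If $f\in\bmoa$,
then Lemma~\ref{lower}, \eqref{pointwise} and \eqref{Ksize} give
\[ |f'(\zeta)|\lesssim\|f\|_{\bmo}\int_{|z-\zeta|<1}(1+|z|+q(z))\,dV
\lesssim\|f\|_{\bmo}|\zeta|. \]
Here we used that $\int_{\Delta_a}q\,dV\lesssim h(a)^2$ and that
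$q\lesssim1$ outside the discs $\Delta_a$. Thus $\deg f\le2$.

In the other direction, \eqref{hormander} shows that
\begin{equation}\label{easy}
\|H_{\bar f}u\|\le\|f'u\|\qquad\text{if }u\in\cH\text{ and }fu\in L^2(\nu).
\end{equation}
So polynomials of degree $1$ satisfy (i). It remains to prove that
$w^2\in\bmoa$.

We approximate $K_z$ by $R_z:=\sum_a\overline{e_a(z)}e_a$. For
$u\in\cH$,
\[ \langle u,K_z-R_z\rangle=u_0(z)+\sum_ae_a(z)\big(c_a-\langle u,e_a\rangle\big). \]
Also, $(w-z)e_a(w)=(a-z)e_a(w)+m_a\gamma_a(w)$. From these two
identities, Lemma~\ref{basis}, \eqref{sum} and \eqref{sum1}, we obtain
\begin{align*}
\|K_z-R_z\|+\|(w-z)R_z\|&\lesssim e^{|z|^2/2}+\sum_am_a|e_a(z)|
+\Big(\sum_a|(z-a)e_a(z)|^2\Big)^{1/2}\\
&\lesssim e^{|z|^2/2}(1+h(z)q(z)).
\end{align*}
By \eqref{mo} and \eqref{easy},
\[ \|(w-z)K_z\|=\|H_{\bar w}K_z\|\le\|K_z-R_z\|+\|(w-z)R_z\|. \]
The same two formulas, applied to $f(w)=(w-z)^2$, give
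$\|(w-z)^2K_z\|\le2\|(w-z)K_z\|$. Since $w^2-z^2=2z(w-z)+(w-z)^2$, we
conclude from \eqref{Ksize} that
\[ \mo(w^2)(z)\lesssim\frac{(1+|z|)(1+h(z)q(z))}{1+|z|+q(z)}\le1. \]
By Fatou's lemma, the bound extends to the zeros of $E$.
\end{proof}

\section{Proof of Theorem C{\rm(b)}: A radial counterexample}

The model here is the Hardy space of the disc, where lacunary series
separate the Bloch space from $\bmoa$. Define $N_1=1$ and, inductively,
polynomials $f_m$ and integers $N_{m+1}$ such that
\[ f_m(z)=\sum_{i=1}^m(ze^{-m})^{2^iN_m},\qquad
N_{m+1}\ge\sum_{l\le m}\max_{|z|\le e^{m+1}}|zf_l'(z)|. \]
All the exponents are distinct, and $f:=\sum f_m=\sum a_Nz^N$ is entire.

Let $r_0=1$, and let $r_1<r_2<\cdots$ enumerate the numbers
$e^{m-1+i/N_m}$ with $m\ge1$ and $1\le i\le N_m$. We write $m(j)$ for
the value of $m$ belonging to $r_j$. Define $k_0=0$, $c_0=1$, and
\[ k_j=k_{j-1}+2^{m(j)}N_{m(j)},\qquad c_jr_j^{2k_j}=c_{j-1}r_{j-1}^{2k_j}. \]
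For $k_j\le k\le k_{j+1}$, the maximum $M_k:=\max_ic_ir_i^{2k}$ is
attained at $i=j$. As $i$ increases from $j+1$ or decreases from $j-1$,
each step divides $c_ir_i^{2k}$ by at least $e^4$. Hence
$\sum_ic_ir_i^{2k}\simeq M_k$. Choose smooth nonincreasing functions
$\chi_j$ that equal $1$ on $[0,r_je^{-1/k_{j+1}}]$ and $0$ on
$[r_j,\infty)$, and set
\[ e^{-\varphi(z)}:=\sum_{j\ge0}c_jr_j^{-2}\chi_j(|z|). \]
Then $\varphi$ is smooth and nondecreasing in $|z|$, and
$s_k:=\|z^k\|^2\simeq M_k/(k+1)$.

Consider the probability distribution $\pi_z(k)=|z|^{2k}/(s_kK(z))$ on
the nonnegative integers. Its variance is $|z|^2\beta^2(z,1)$. Up to
bounded factors, it is proportional to $(k+1)p_k$, where
$p_k=|z|^{2k}/M_k$. Suppose that $r_{j-1}\le|z|\le r_j$, and put
$m=m(j)$ and
\[ L:=\min\big(2^mN_m,\,1/\log(r_j/|z|)\big),\qquad\text{so that}\quad
N_m\le L\le\min(k_j,k_{j+1}-k_j). \]
The sequence $p_k$ increases up to $k=k_j$ and then decreases, and
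$p_l\ge e^{-2}p_{k_j}$ for $k_j\le l\le k_j+L$. If $k\le2k_j$, it
follows that $\pi_z(k)\lesssim\pi_z(l)$ for all these $l$. If $k>2k_j$,
then $\pi_z(k)\lesssim\pi_z(l)$ for $k-L\le l\le k$. In either case
$\pi_z(k)\lesssim1/L$, and so $|z|\beta(z,1)\gtrsim L$ when $|z|$ is
large. On the other hand, $r_j\le e^m$, whence
\[ \sum_{l<m}|zf_l'(z)|\le N_m,\qquad|zf_m'(z)|\lesssim L,\qquad
\sum_{l>m}|zf_l'(z)|\le\sum_{N\ge1}Ne^{-N}. \]
Thus $f\in\cB$.

Suppose that $f\in\bmoa$. The mean of $(\mo f)^2$ over the circle
through $z$ centered at $0$ equals
\[ \sum_N|a_N|^2\Big(\sum_k\pi_z(k)\frac{s_{k+N}}{s_k}-|z|^{2N}\Big). \]
Each term is nonnegative, since the expression in parentheses is
$\|w^NK_z\|^2/K(z)-|z|^{2N}$. Choose $j$ with $r_j=e^m$ and let
$|z|^2=r_{j-1}r_j$. Then $p_k\le p_{k_j}e^{-|k-k_j|/N_m}$, with equality
for $k_{j-1}\le k\le k_{j+1}$. Hence $\sum_{k\ge k_j}\pi_z(k)\gtrsim1$.
For $N=2^iN_m$ with $1\le i\le m$ and for $k\ge k_j$, we have
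$s_{k+N}/s_k\gtrsim e^{2mN}=|a_N|^{-2}$. The corresponding term is
therefore at least $c-e^{-2^i}$, with an absolute constant $c>0$. The
mean is then at least $cm-1$ for every $m$, which is a contradiction.
\qed

\section{Compact Hankel operators}

Inequality \eqref{main} also gives the following extension of
\cite[Theorem C]{SY}.

\begin{thD}
Let $\varphi$ be as in Theorem A. For an entire function $f$, the
following are equivalent:
\begin{itemize}
\item[(i)] $f\in\cT$ and $H_{\bar f}$ is compact;
\item[(ii)] $f\in\cT$ and $\mo f(z)\to0$ as $|z|\to\infty$;
\item[(iii)] $|\partial f(z)|_\beta\to0$ as $|z|\to\infty$.
\end{itemize}
\end{thD}

\begin{proof}
The polynomials are dense in $\A$. This is clear for multiradial
weights, and for convex weights it is a theorem of Taylor
\cite[Theorem 2]{T}. Since $K(z)$ grows faster than every power of
$|z|$, it follows that $k_z\to0$ weakly. So (i) implies (ii) by
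\eqref{mo}, and (ii) implies (iii) by \eqref{blochmo}.

Assume (iii), and let $g_j\to0$ weakly in $\A$. By \eqref{carleson}, the
part of the integral in \eqref{main} outside a large ball is small,
uniformly in $j$. The part inside the ball tends to $0$, because
$g_j\to0$ uniformly there and $W\,d\mu$ is a finite measure. Hence
$\|H_{\bar f}g_j\|\to0$.
\end{proof}

\section{Hankel operators with general symbols}

For convex weights, Theorem B can be combined with Luecking's
decomposition of a symbol \cite{L}, along the lines of
\cite{HV,ZWH,Z2}. With $r$ as in Lemma~\ref{local}, put
\[ \delta_f(z)^2:=\inf_h\frac1{|B_z(r)|}\int_{B_z(r)}|f-h|^2dV, \]
where $h$ ranges over the holomorphic functions on $B_z(r)$.

\begin{thE}
Let $\varphi$ be a convex weight and let $f\in\cT$. Then
\[ \|H_f\|\simeq\sup_z\|H_fk_z\|\simeq\sup_z\delta_f(z)
\qquad\text{and}\qquad\|H_f\|+\|H_{\bar f}\|\simeq\|f\|_{\bmo}. \]
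\end{thE}

\begin{proof}
Taking $h=P(fk_z)/k_z$ and using \eqref{chart}, we get
$\delta_f(z)\lesssim\|H_fk_z\|\le\|H_f\|$.

Suppose that $\sup\delta_f<1$. Choose a maximal family of disjoint sets
$B_{z_j}(r/100)$. By the last estimate in \eqref{chart}, the sets
$B_{z_j}(r/20)$ cover $\cn$, and a comparison of volumes shows that the
sets $B_j:=B_{z_j}(r)$ have bounded overlap. So there is a Lipschitz
partition of unity $(\chi_j)$ with $\chi_j$ supported in $B_{z_j}(r/10)$
and $|\db\chi_j|_\beta\lesssim1$. Pick $h_j$ holomorphic on $B_j$ with
$\int_{B_j}|f-h_j|^2dV\le|B_j|$, and set $f_1=\sum\chi_jh_j$.

If $w$ lies in the supports of both $\chi_j$ and $\chi_k$, then
$B_w(r/4)\subset B_j\cap B_k$, so $|h_j(w)-h_k(w)|\lesssim1$. Since $\db
f_1=\sum_j(h_j-h_k)\db\chi_j$ near $w$, we have $|\db
f_1|_\beta\lesssim1$. For $g\in\A$, \eqref{chart} and the sub-mean value
property give
\[ \|(f-f_1)g\|^2\le\sum_j\int\chi_j|f-h_j|^2|g|^2d\mu
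\lesssim\sum_j\int_{B_j}|g|^2d\mu\lesssim\|g\|^2. \]
In particular $f_1\in\cT$. Theorem B gives $\|H_{f_1}\|\lesssim1$, and
hence $\|H_f\|\lesssim1$. This proves the first assertion.

Since $\|H_fk_z\|\le\mo f(z)$, it follows that $\|H_f\|+\|H_{\bar
f}\|\lesssim\|f\|_{\bmo}$. For the converse we may assume that $f$ is
real and $\|H_f\|\le1$. In the coordinates of \eqref{chart}, there is a
holomorphic $h$ with $\int_{B_0(r)}|f-h|^2dV\lesssim1$. Then
$\operatorname{Im}h$ has bounded norm in $L^2(B_0(r))$, so
$|h-b|\lesssim1$ on $B_0(r/2)$, where $b=\re h(0)$. Let $g$ be a unit
vector in the span of the kernels. Then $|g|\lesssim1$ on $B_0(r)$, and
so the holomorphic function $P((f-b)g)=(f-b)g-H_fg$ has bounded norm in
$L^2(B_0(r/2))$. Its value at $0$, which is $\langle
g,(f-b)K_0\rangle$, is therefore bounded. Thus
\[ \mo f(0)\le\|(f-b)k_0\|\le\|P((f-b)k_0)\|+\|H_fk_0\|\lesssim1.\qedhere \]
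\end{proof}

\section{Hankel operators in the Schatten classes}

Our last result extends \cite[Theorem F]{SY}, where a second smoothness
condition was added to \eqref{SY} for $n>1$. Put
$d\lambda(z):=K(z)\,d\mu(z)$.

\begin{thF}
Let $\varphi$ be a convex weight and let $2\le p<\infty$. For an entire
function $f$, the following are equivalent:
\begin{itemize}
\item[(i)] $f\in\cT$ and $H_{\bar f}$ is in the Schatten class $\mathcal S_p$;
\item[(ii)] $f\in\cT$ and $\mo f\in L^p(\lambda)$;
\item[(iii)] $|\partial f|_\beta\in L^p(\lambda)$.
\end{itemize}
\end{thF}

\begin{proof}
Assume (i) and let $T=H_{\bar f}^*H_{\bar f}$. As in \cite{SY}, Jensen's
inequality and \eqref{mo} give
\[ \int(\mo f)^p\,d\lambda\le\int\langle T^{p/2}k_z,k_z\rangle\,d\lambda(z)
=\operatorname{Tr}T^{p/2}. \]
So (ii) holds, and (iii) follows from (ii) by \eqref{blochmo}.

Assume (iii). By \eqref{chart} and subharmonicity, $|\partial
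f(z)|_\beta^p\lesssim\int_{B_z(r)}|\partial f|_\beta^p\,d\lambda$. Thus
$f\in\cB$, and \eqref{main} holds with $W=1$. For any orthonormal
sequence $(g_j)$ in $\A$, the inequalities of Jensen and Bessel give
\[ \sum_j\|H_{\bar f}g_j\|^p\lesssim\sum_j\int|\partial f|_\beta^p|g_j|^2d\mu
\le\int|\partial f|_\beta^p\,d\lambda. \]
In particular, $H_{\bar f}$ is compact. Taking for $(g_j)$ the
eigenvectors of $H_{\bar f}^*H_{\bar f}$, we obtain (i).
\end{proof}

\end{document}
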